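\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[A short proof of Shin's theorem]
{A short proof of Shin's theorem on the eigenvalues of $\mathcal{PT}$-symmetric oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shin found an asymptotic expansion for the eigenvalues of $-u''-[(iz)^m+P_{m-1}(iz)]u=\lambda u$, $m\geq3$, under decay conditions on the rays $\arg z=-\frac{\pi}{2}\pm\frac{2\pi}{m+2}$. He deduced that all but finitely many of them are real and positive when $P_{m-1}$ is real. We give a short, self-contained proof of both results. It uses one differential inequality for the logarithmic derivative of a solution, and one integration around a quadrilateral.
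\end{abstract}

\maketitle

\begin{center}
{\it 2020 Mathematics subject classification: 34L40, 34L20}
\end{center}

\section{Introduction}
Fix an integer $m\geq 3$ and a vector $a=(a_1,\dots,a_{m-1})\in\C^{m-1}$, and put $P_{m-1}(z)=a_1z^{m-1}+\cdots+a_{m-1}z$. The subject of this paper is the equation
\begin{equation}\label{ptsym}
Hu(z):=-u''(z)-\left[(iz)^m+P_{m-1}(iz)\right]u(z)=\lambda u(z),
\end{equation}
together with the requirement
\begin{equation}\label{bdcond}
\text{$u$ decays exponentially on both rays}\quad \arg z=-\frac{\pi}{2}\pm\frac{2\pi}{m+2}.
\end{equation}
The {\it eigenvalues} of $H$ are the numbers $\lambda\in\C$ for which \eqref{ptsym} and \eqref{bdcond} have a solution $u\not\equiv0$. The problem is {\it $\mathcal{PT}$-symmetric} when $a$ is real. We write
$$
\rho=\frac12+\frac1m,\qquad K_m=\int_0^\infty\left(\sqrt{1+t^m}-\sqrt{t^m}\right)dt,\qquad c=\frac{K_m}{\pi}\sin\left(\frac{2\pi}{m}\right)>0.
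$$

Our aim is a simple proof of the following three theorems of Shin \cite{Shin05}. In Section \ref{prop_sect} we prove the basic estimate and construct the decaying solutions. In Section \ref{sector_sect} we confine the large eigenvalues to a sector, and in Section \ref{count_sect} we study a function that takes integer values at the eigenvalues in this sector. Section \ref{asymp_sect} then gives the first theorem.

\begin{theorem}\label{expansion}
Let $a\in\C^{m-1}$. Apart from finitely many, the eigenvalues of $H$ form an infinite sequence $\{\lambda_n\}_{n\geq n_0}$ such that, for some constants $e_\ell(a)\in\C$,
\begin{equation}\label{sharp}
\lambda_n=\lambda_{0,n}+\sum_{\ell=1}^{m+1}e_\ell(a)\lambda_{0,n}^{1-\frac{\ell}{m}}+O\left(\lambda_{0,n}^{-\frac2m}\right),
\qquad \lambda_{0,n}=\left(\frac{n+\frac12}{c}\right)^{\frac{2m}{m+2}},
\end{equation}
as $n\to+\infty$. In particular,
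\begin{equation}\label{original}
\lambda_n=\lambda_{0,n}+\sum_{\ell=1}^{\lfloor\frac m2+1\rfloor}e_\ell(a)\lambda_{0,n}^{1-\frac{\ell}{m}}+o\left(\lambda_{0,n}^{\frac12-\frac1m}\right).
\end{equation}
\end{theorem}

Formula \eqref{original} is the one in \cite{Shin05}, and \eqref{sharp} is Shin's later refinement \cite{Shin10}. The index $n$ is the integer in the quantization condition, as it is in \cite{Shin05}. How it compares with the rank of $\lambda_n$ in the whole spectrum is a separate question, not treated there or here; Ramond \cite{Ramond} answers it for odd $m$.

The second theorem is proved in Section \ref{mono_sect}.

\begin{theorem}\label{monotone}
Let $a\in\C^{m-1}$. Then $|\lambda_n|<|\lambda_{n+1}|$ for all large $n$.
\end{theorem}

Suppose that $a$ is real. Replacing $u(z)$ by $\overline{u(-\overline z)}$ shows that $\overline{\lambda_n}$ is also an eigenvalue. For large $n$, Theorems \ref{expansion} and \ref{monotone} allow only one eigenvalue of modulus $|\lambda_n|$, so $\overline{\lambda_n}=\lambda_n$. Since $\lambda_n/\lambda_{0,n}\to1$, we obtain the main theorem.

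\begin{theorem}\label{reality}
If $a\in\R^{m-1}$, then all but finitely many eigenvalues of $H$ are real and positive.
\end{theorem}

We close the Introduction with an account of earlier work.

Conjectures of Bessis and Zinn-Justin and of Bender and Boettcher \cite{BB} led Dorey, Dunning and Tateo \cite{DDT}, and then Shin \cite{Shin02}, to prove that the whole spectrum is real for certain classes of potentials. Non-real eigenvalues do occur for other real $a$ \cite{DT}, so the exceptions in Theorem \ref{reality} are needed.

The proof in \cite{Shin05} starts from Sibuya's normalized solution and its asymptotics for large $\lambda$ \cite[Theorems 6.1 and 19.1]{Sibuya}. It expands a regularized action integral, separately for odd and even $m$. It then estimates a Stokes multiplier in four sectors, with separate formulas for $m=3$. The later papers \cite{Shin10,Shin10b} build on these computations. Eremenko and Gabrielov \cite{EG} and Ramond \cite{Ramond}, who deal mainly with homogeneous potentials, also start from Sibuya's solution.

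We use none of these results. We follow each of the two decaying solutions along two sides of a fixed quadrilateral. Only logarithmic derivatives enter, so no normalization at infinity and no Stokes multiplier is needed. The contour is bounded, so the action integral is analytic in the parameters, and \eqref{sharp} comes from the implicit function theorem. The argument is the same for every $m\geq3$, and it assumes only basic complex analysis and the analytic dependence of solutions of linear equations on parameters.

Several of the ideas are old. Quantization by a contour integral of the logarithmic derivative goes back to Wentzel \cite{Wentzel} and Dunham \cite{Dunham}, and Grecchi and Martinez \cite{GM} count the nodes of the cubic oscillator in this way. Progressive paths are standard in the complex WKB method \cite[Chapter 6]{Olver}. They were applied to \eqref{ptsym} in \cite{EGS}, where the eigenvalue asymptotics are taken as known. Lemma \ref{disk} is an elementary invariant disk estimate of the kind developed by Finster and Smoller \cite{FS}. The quotient \eqref{ratio} is a cross-ratio, and the approximation of cross-ratios by loop integrals is explained by Degano and Masoero \cite{DM}. Our contribution is the explicit choice of segments in Sections \ref{sector_sect} and \ref{count_sect}, which lets one estimate cover all directions of $\lambda$ without any study of Stokes lines.

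\section{Properties of the decaying solutions}\label{prop_sect}
In this section, we rescale \eqref{ptsym} and estimate its solutions along straight lines. Let
$$\theta=\frac{2\pi}{m+2},\qquad \omega=e^{i\theta}.$$
Then $\frac{m\theta}{2}=\pi-\theta$. Since $m\geq3$, we also have $\rho<1$, $2\theta<\pi$ and $\frac{\pi}{m}<\theta<\frac{3\pi}{m}$.

For a scale $r\geq1$, put
$$y(w)=u(-irw),\qquad \lambda=r^m\mu,\qquad k=r^{\frac{m+2}{2}},\qquad \eps=\frac1r.$$
Then \eqref{ptsym} becomes
\begin{equation}\label{scaled}
y''=k^2qy,\qquad q(w)=w^m+\sum_{j=1}^{m-1}a_j\eps^jw^{m-j}+\mu,
\end{equation}
and the rays in \eqref{bdcond} become $\arg w=\pm\theta$. We always assume $|\mu|\leq2$. In statements about $q$ alone, $\eps$ may be any complex number with $|\eps|\leq1$. Constants may depend on $m$ and $a$, but not on $r$, $\mu$ or $w$.

\begin{definition}
Let $\eta>0$. Consider an oriented segment or half-line with unit direction $\sigma$, and a continuous branch of $\sqrt q$ on it. We call it an {\it $\eta$-progressive path} if $\Re(\sigma\sqrt q)\geq\eta$ at each of its points. On such a path we set
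$$p=k\sqrt q-\frac{q'}{4q}.$$
\end{definition}

\begin{lemma}\label{disk}
Fix $\eta>0$, and then a sufficiently large $C$. The following holds for all large $r$. If a solution $y\not\equiv0$ of \eqref{scaled} satisfies
\begin{equation}\label{est}
|y'-py|\leq\frac Ck\,|y|
\end{equation}
at one point of an $\eta$-progressive path, then from that point on it satisfies \eqref{est} and has no zeros. Moreover, $\frac{d}{ds}\ln|y|\geq1$ there, where $s$ is arc length.
\end{lemma}

\begin{proof}
On the path we have $|q|\geq\eta^2$. As $q$ is monic with bounded coefficients, $q'/q$ and $q''/q$ are bounded there in terms of $\eta$. Hence $\Re(\sigma p)\geq\eta k/2$ for large $r$, and
$$k^2q-p'-p^2=\frac{q''}{4q}-\frac{5}{16}\left(\frac{q'}{q}\right)^2$$
has modulus at most some $B=B(\eta)$.

Since $y$ and $y'$ never vanish together, \eqref{est} implies $y\neq0$. Up to the first zero of $y$, the function $g=y'/y-p$ satisfies $g'=(k^2q-p'-p^2)-2pg-g^2$. Thus, where $g\neq0$,
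$$\frac{d|g|}{ds}\leq B-\eta k|g|+|g|^2.$$
At $|g|=C/k$ the right side is $B-\eta C+C^2/k^2$, which is negative if $C>B/\eta$ and $r$ is large. So $|g|$ cannot rise above $C/k$. There is therefore no first zero of $y$, since $g$ would have a pole at it. Finally, $\frac{d}{ds}\ln|y|=\Re(\sigma(p+g))\geq\eta k/2-C/k\geq1$ for large $r$.
\end{proof}

Next we choose the paths; see Figure \ref{fig}. Let $R>4$ be large. In the region $|w|\geq R/2$, $|\arg w|\leq\theta$ there is an analytic branch
\begin{equation}\label{branch}
\sqrt q=w^{m/2}\left(1+O(1/R)\right),
\end{equation}
where the power is the principal one. Let $T_\pm$ be the part of the ray $\arg w=\pm\theta$ that runs from infinity to $\omega^{\pm1}R$. On $T_\pm$ we have $\sigma=-\omega^{\pm1}$, so $\sigma w^{m/2}>0$. The segment from $\omega^{\pm1}R$ to $R$ lies in the same region. On it $\sigma=e^{\pm i(\theta-\pi)/2}$, so
$$\pm\arg\left(\sigma w^{m/2}\right)=\frac{\theta-\pi}{2}+\frac m2|\arg w|\in\left[-\frac{\pi-\theta}{2},\frac{\pi-\theta}{2}\right].$$
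We can therefore fix $R$ so large that these four paths are $1$-progressive for all $\mu$ and $\eps$.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[>=stealth,scale=0.85]
\foreach \s in {1,-1}{
\draw (2.2,{3.81*\s})--(1.5,{2.598*\s});
\draw[->] (2.2,{3.81*\s})--(1.8,{3.118*\s});
\draw[thick] (0,0)--(1.5,{2.598*\s})--(3,0);
\draw[thick,->] (1.5,{2.598*\s})--(0.75,{1.299*\s});
\draw[thick,->] (1.5,{2.598*\s})--(2.25,{1.299*\s});
\fill (0.7,{0.7*\s}) circle (1.5pt);
}
\draw[dashed] (0,0)--(3,0);
\node[left] at (0,0) {$0$};
\node[right] at (3,0) {$R$};
\node[left] at (1.5,2.7) {$\omega R$};
\node[left] at (1.5,-2.7) {$\omega^{-1}R$};
\node[right] at (2.1,3.4) {$T_+$};
\node[right] at (2.1,-3.4) {$T_-$};
\end{tikzpicture}
\end{center}
\caption{The progressive paths. The heavy lines form the quadrilateral $\Gamma$, and the dots are the two zeros of $q$ inside it.}\label{fig}
\end{figure}

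\begin{lemma}\label{decay}
For large $r$, equation \eqref{scaled} has solutions $y_\pm\not\equiv0$ that are analytic in $|\mu|<2$, satisfy \eqref{est} on $T_\pm$, and decay exponentially at infinity on $T_\pm$. Any solution that tends to zero on $T_\pm$ is a multiple of $y_\pm$.
\end{lemma}

\begin{proof}
Fix $r$. We treat $T_+$; the proof for $T_-$ is the same. For each integer $j>R$, take the solution with $y=1$ and $y'=p$ at $\omega j$. By Lemma \ref{disk} it satisfies \eqref{est} from $\omega j$ to $\omega R$. Divide it by its value at $\omega R$, and call the result $y_j$. The functions $\mu\mapsto y_j'(\omega R)$ are analytic, and by \eqref{est} they are uniformly bounded. By Montel's theorem a subsequence converges to an analytic function. Along this subsequence $y_j$ converges, with its derivative, to a solution $y_+$ with $y_+(\omega R)=1$. This solution is analytic in $\mu$ and satisfies \eqref{est} on all of $T_+$. It decays exponentially by the last assertion of Lemma \ref{disk}.

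If we reverse both the direction of $T_+$ and the sign of $\sqrt q$, the path is again $1$-progressive. Lemma \ref{disk} then gives a solution that tends to infinity on the ray. Hence the solutions that tend to zero form a space of dimension one.
\end{proof}

Thus the Wronskian $W(\mu)=y_-y_+'-y_-'y_+$ is analytic in $|\mu|<2$, and $r^m\mu$ is an eigenvalue exactly when $W(\mu)=0$.

On a segment that starts at $\omega^{\pm1}R$, the symbol $\sqrt q$ will always mean the continuation of \eqref{branch} along that segment. If the segment is $\eta$-progressive with $\eta$ fixed, then by Lemmas \ref{disk} and \ref{decay} we have on it, for large $r$,
\begin{equation}\label{wkb}
y_\pm\neq0\qquad\text{and}\qquad\frac{y_\pm'}{y_\pm}=k\sqrt q-\frac{q'}{4q}+O\left(\frac1k\right).
\end{equation}

It is enough to test a segment at $\eps=0$. Indeed, suppose that $\Re(\sigma\sqrt{w^m+\mu})>0$ on a closed segment, for all $\mu$ in a compact set. By continuity, there is an $\eta>0$ such that the segment is $\eta$-progressive and stays so under small changes of $\eps$, of $\mu$ and of its endpoint.

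For example, on the segment from $\omega^{\pm1}R$ to $0$ we put $w=\omega^{\pm1}t$. If $\omega^{\pm2}\mu\notin(-\infty,0]$, then
\begin{equation}\label{leg}
\sqrt{w^m+\mu}=-\omega^{\mp1}\sqrt{t^m+\omega^{\pm2}\mu},
\end{equation}
with the principal root on the right. Since $\sigma=-\omega^{\pm1}$, this segment passes the test.

\section{Large eigenvalues lie in a sector}\label{sector_sect}
In this section, we exclude the directions $|\arg\lambda|\geq\pi-2\theta$, with a little room to spare. We do so by leading $y_+$ and $y_-$ to a common point, where they arrive with opposite branches of $\sqrt q$.

\begin{theorem}\label{sector}
There is $\beta\in(0,\pi-2\theta)$ such that $|\arg\lambda|<\beta$ for all eigenvalues of large modulus. Every bounded set contains only finitely many eigenvalues.
\end{theorem}

\begin{proof}
First let $\eps=0$ and $\mu=e^{i\varphi}$ with $\pi-2\theta\leq\varphi\leq\pi$. The origin cannot serve as the common point, because $\omega^2\mu=-1$ at one end of this arc. Instead we join $\omega^{-1}R$ and $\omega R$ by segments to
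$$w_0=\omega\zeta,\qquad\text{where $\zeta=\delta e^{-\frac{i\pi}{2m}}$ and $\delta>0$ is small.}$$

Since $|\varphi-2\theta|<\pi$, formula \eqref{leg} applies from $\omega^{-1}R$ to $0$, and gives the value $-e^{i\varphi/2}$ at $0$. So for small $\delta$ the segment from $\omega^{-1}R$ to $w_0$ is progressive, and its branch at $w_0$ tends to $-e^{i\varphi/2}$ as $\delta\to0$.

On the other segment write $w=\omega x$, where $x$ runs from $R$ to $\zeta$. Here $\sigma=-\omega e^{i\alpha}$ with $\alpha=\arg(R-\zeta)\in(0,\frac\pi2)$. We have $\Im(\omega^2\mu)\leq0$, and $\Im(x^m)<0$ except at $x=R$, where $x^m>1$. Hence $x^m+\omega^2\mu$ is nonzero and has its argument in $(-\pi,0]$. The branch on this segment is therefore $-\omega^{-1}\sqrt{x^m+\omega^2\mu}$, with the principal root, and
$$\Re\left(\sigma\sqrt{w^m+\mu}\right)=\Re\left(e^{i\alpha}\sqrt{x^m+\omega^2\mu}\right)>0.$$
As $\delta\to0$, this branch at $w_0$ tends to $-\omega^{-1}e^{i(\varphi+2\theta-2\pi)/2}=+e^{i\varphi/2}$.

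Both limits are uniform in $\varphi$. So we can fix $\delta$ such that, on the whole arc, both segments are progressive and their branches at $w_0$ are opposite. By continuity there are $\beta\in(0,\pi-2\theta)$ and $\eta>0$ such that both segments are $\eta$-progressive, with opposite branches at $w_0$, for $\beta\leq\varphi\leq\pi$ and small $\eps$. For large $r$, \eqref{wkb} then gives
$$\left|\frac{y_+'(w_0)}{y_+(w_0)}-\frac{y_-'(w_0)}{y_-(w_0)}\right|\geq2\eta k-O\left(\frac1k\right)>0.$$
Thus $r^me^{i\varphi}$ is not an eigenvalue. The range $-\pi\leq\varphi\leq-\beta$ follows on replacing $y(w)$, $a$, $\mu$ by $\overline{y(\overline w)}$, $\overline a$, $\overline\mu$.

In particular, $W(-1)\neq0$ for every large $r$. So $W$ has finitely many zeros in $|\mu|\leq1$, and $H$ has finitely many eigenvalues in $|\lambda|\leq r^m$.
\end{proof}

\section{Asymptotics of the zero count $N(\mu,r)$}\label{count_sect}
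In this section, we treat the remaining directions. Let
$$\Omega=\left\{\mu:\tfrac23<|\mu|<\tfrac32,\ |\arg\mu|<\beta\right\},$$
and let $\Gamma$ be the quadrilateral with vertices $0,\,\omega^{-1}R,\,R,\,\omega R$.

Since $\beta+2\theta<\pi$, formula \eqref{leg} holds with both signs for $\mu\in\overline\Omega$, and both signs give the value $-\sqrt\mu$ at $w=0$. So for $\mu\in\overline\Omega$ and small $\eps$, all four sides of $\Gamma$, directed away from $\omega^{\pm1}R$, are $\eta$-progressive with a fixed $\eta$. Their branches agree at $0$ by continuity, and at the other vertices by \eqref{branch}. Thus $\sqrt q$ is single-valued on $\Gamma$.

Now orient $\Gamma$ counterclockwise, and let $\Gamma_+$ and $\Gamma_-$ be its upper and lower halves. Define
$$
I(\mu,\eps)=\frac1{2\pi i}\oint_\Gamma\sqrt q\,dw,\qquad
N(\mu,r)=\frac1{2\pi i}\left(\int_{\Gamma_-}\frac{y_-'}{y_-}\,dw+\int_{\Gamma_+}\frac{y_+'}{y_+}\,dw\right).
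$$
The function $I$ is analytic in $\mu\in\Omega$ and small complex $\eps$. For each large $r$, the function $N$ is analytic in $\mu\in\Omega$.

\begin{theorem}\label{count}
Uniformly for $\mu\in\Omega$, as $r\to\infty$ and $\eps\to0$,
\begin{align}
N(\mu,r)+\tfrac12&=k\,I(\mu,1/r)+O(1/k),\label{Nasy}\\
I(\mu,\eps)&=c\mu^\rho+O(\eps).\label{Iasy}
\end{align}
\end{theorem}

\begin{proof}
Since $\frac\pi m<\theta<\frac{3\pi}m$, the zeros of $w^m+1$ inside $\Gamma$ are $e^{\pm i\pi/m}$. No zero of $q$ meets $\Gamma$ as $\mu$ and $\eps$ vary, so $\frac1{2\pi i}\oint_\Gamma q'/q\,dw=2$. Integrating \eqref{wkb} now gives \eqref{Nasy}.

On $\Gamma$ we have $\sqrt q=\sqrt{w^m+\mu}+O(\eps)$, so it remains to compute $I(\mu,0)$. We may subtract $w^{m/2}$ from the integrand, since its integral over $\Gamma$ is zero. By Cauchy's theorem we may then let $R\to\infty$. The two sides that meet at $R$ contribute $O(R^{1-m/2})$, which tends to zero. On the other two sides we use \eqref{leg} and the identity
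$$\int_0^\infty\left(\sqrt{t^m+\nu}-\sqrt{t^m}\right)dt=K_m\nu^\rho,\qquad|\arg\nu|<\pi,$$
which follows by scaling for $\nu>0$, and then by analytic continuation. Since $2\theta\rho=\frac{2\pi}{m}$, the result is
\[
2\pi i\,I(\mu,0)=K_m(\omega^2\mu)^\rho-K_m(\omega^{-2}\mu)^\rho=2iK_m\sin\left(\frac{2\pi}m\right)\mu^\rho.\qedhere
\]
\end{proof}

The next lemma connects $N$ with the eigenvalues.

\begin{lemma}\label{quant}
Let $r$ be large and $\mu\in\Omega$.
\begin{enumerate}
\item[(i)] If $r^m\mu$ is an eigenvalue, then its eigenfunction $u$ has no zeros on the contour $-ir\Gamma$, and has exactly $N(\mu,r)$ zeros inside it.
\item[(ii)] If $N(\mu,r)\in\Z$ and $\Re\mu\geq\frac12$, then $r^m\mu$ is an eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both $y_+$ and $y_-$ are multiples of $u(-irw)$, so the claim follows from \eqref{wkb} and the argument principle.

For (ii), the definition of $N$ gives
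\begin{equation}\label{ratio}
e^{2\pi iN(\mu,r)}=\frac{y_-(R)\,y_+(0)}{y_-(0)\,y_+(R)}.
\end{equation}
If this equals $1$, then the solution $y=y_+(0)y_--y_-(0)y_+$ vanishes at both $0$ and $R$. Multiplying \eqref{scaled} by $\overline y$ and integrating by parts, we get
$$\int_0^R\left(|y'|^2+k^2q|y|^2\right)dw=0.$$
On $[0,R]$ we have $\Re q\geq\frac12-O(1/r)>0$. Hence $y\equiv0$, so $y_+$ and $y_-$ are proportional.
\end{proof}

\section{Expansion of the eigenvalues: Proof of Theorem \ref{expansion}}\label{asymp_sect}
In this section, we solve the equation $N=n$.

\begin{proof}[Proof of Theorem \ref{expansion}]
First we construct $\lambda_n$. At the scale $r_n=\lambda_{0,n}^{1/m}$ we have $k=(n+\frac12)/c$. So by \eqref{Nasy},
\begin{equation}\label{Fn}
F_n(\mu):=c\,\frac{N(\mu,r_n)+\frac12}{n+\frac12}=I(\mu,1/r_n)+O\left(n^{-2}\right),
\end{equation}
and by \eqref{Iasy}, $F_n\to c\mu^\rho$ uniformly on $\Omega$. Fix a closed disk $D\subset\Omega\cap\{\Re\mu\geq\frac12\}$ centered at $1$. The only zero of $c\mu^\rho-c$ in $D$ is the simple zero $\mu=1$. By Hurwitz's theorem, for large $n$ the equation $F_n(\mu)=c$, that is, $N(\mu,r_n)=n$, has exactly one root $\mu_n$ in $D$. This root is simple, and $\mu_n\to1$. By Lemma \ref{quant} (ii),
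$$\lambda_n:=\lambda_{0,n}\,\mu_n$$
is an eigenvalue.

Next we show that every eigenvalue $\lambda$ of large modulus is one of these. Take $r=|\lambda|^{1/m}$. Then $\mu=\lambda/r^m$ lies in $\Omega$ by Theorem \ref{sector}, and $n:=N(\mu,r)$ is a nonnegative integer by Lemma \ref{quant} (i). Since $k\mu^\rho=\lambda^\rho$, Theorem \ref{count} gives
$$n+\tfrac12=c\lambda^\rho(1+o(1))\qquad\text{as }|\lambda|\to\infty.$$
So $n\to\infty$ and, because $\rho|\arg\lambda|<\pi$, also $\lambda/\lambda_{0,n}\to1$. Now move $r$ from $|\lambda|^{1/m}$ to $r_n$, keeping $\lambda$ fixed. The point $\lambda/r^m$ stays in $\Omega$. By Lemma \ref{quant} (i), no zero of the eigenfunction meets the moving contour $-ir\Gamma$, so the number of zeros inside it remains $n$. Thus $N(\lambda/\lambda_{0,n},r_n)=n$ with $\lambda/\lambda_{0,n}\in D$, and hence $\lambda=\lambda_n$. By Theorem \ref{sector}, only finitely many eigenvalues are left out.

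Finally we expand $\mu_n$. We have $I(1,0)=c$ and $\frac{\partial I}{\partial\mu}(1,0)=c\rho\neq0$. By the implicit function theorem, near $(\mu,\eps,\tau)=(1,0,c)$ the equation $I(\mu,\eps)=\tau$ is equivalent to $\mu=M(\tau,\eps)$, with $M$ analytic. By \eqref{Fn}, $I(\mu_n,1/r_n)=c+O(n^{-2})$. Therefore
\begin{equation}\label{mun}
\mu_n=M(c,1/r_n)+O\left(n^{-2}\right).
\end{equation}
Define $e_\ell(a)$ by the Taylor series $M(c,\eps)=1+\sum_{\ell\geq1}e_\ell(a)\eps^\ell$. Since $n^{-2}=O(r_n^{-m-2})$, multiplying \eqref{mun} by $\lambda_{0,n}=r_n^m$ gives \eqref{sharp}. The terms with $\ell>\frac m2+1$ are $o\big(\lambda_{0,n}^{1/2-1/m}\big)$, and \eqref{original} follows.
\end{proof}

\section{Proof of Theorem \ref{monotone}}\label{mono_sect}

\begin{proof}[Proof of Theorem \ref{monotone}]
Since $1/r_n$ is a constant multiple of $(n+\frac12)^{-2/(m+2)}$, we have $1/r_{n+1}-1/r_n=o(1/n)$. So \eqref{mun} gives $\mu_{n+1}/\mu_n=1+o(1/n)$, and
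$$\frac{\lambda_{n+1}}{\lambda_n}=\left(\frac{n+\frac32}{n+\frac12}\right)^{1/\rho}\frac{\mu_{n+1}}{\mu_n}=1+\frac1{\rho n}+o\left(\frac1n\right).$$
For large $n$ this has modulus greater than $1$.
\end{proof}

\begin{remark}
Counting the eigenvalues with their multiplicities as zeros of $W$ does not change the sequence $\lambda_n$ for large $n$. Indeed, the solution $y=y_+(0)y_--y_-(0)y_+$ has $y(0)=0$ and $y'(0)=-W$. So by \eqref{ratio}, $e^{2\pi iN}-1=y(R)/(y_-(0)y_+(R))$ is $W$ times an analytic function of $\mu$. At the scale $r_n$ the left side has a simple zero at $\mu_n$, and hence so does $W$.
\end{remark}

\end{document}
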